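# Large area-constrained Willmore spheres via the Kazdan–Warner identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichmair and Koerber proved that, under mild conditions on the scalar curvature, an asymptotically Schwarzschild end is foliated by stable area-constrained Willmore spheres, and that these spheres are unique. We give a short proof. Applying the Kazdan–Warner identity to the induced metric multiplied by $H^2$ gives an exact balancing law, in which only first-order geometric information is needed. One computation then covers on-center, outlying and far-outlying spheres.

## 1. Introduction

A smooth Riemannian $3$-manifold $(M,g)$ is *$C^n$-asymptotic to Schwarzschild with mass $m>0$* if the complement of a compact set is diffeomorphic to the exterior of a ball in $\mathbb R^3$ and, in this chart,
$$g=\Big(1+\frac m{2|x|}\Big)^4\bar g+\sigma,\qquad D^i\sigma=O(|x|^{-2-i})\quad(0\le i\le n).$$
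Here $\bar g$ and $D$ are Euclidean. We write $R$ for the scalar curvature of $g$.

Let $\Sigma\subset M$ be an embedded sphere with induced metric $\gamma$, outward normal $\nu$, second fundamental form $h=\mathring h+\frac12H\gamma$ and Gauss curvature $K$. Its area radius $\lambda$ is defined by $|\Sigma|=4\pi\lambda^2$. If $\Sigma$ lies in the chart, its inner radius is $\rho=\min_\Sigma|x|$. It is *on-center* if it encloses the compact core of $M$.

The first variation of $\frac12\int H^2d\mu$ with normal speed $\varphi$ is $-\int W\varphi\,d\mu$, where
$$W=\Delta H+\big(|\mathring h|^2+\operatorname{Ric}(\nu,\nu)\big)H .$$
We call $\Sigma$ an *area-constrained Willmore sphere* with parameter $\kappa\in\mathbb R$ if
$$W+\kappa H=0. \tag{1}$$
It is *stable* if the second derivative of $\int H^2d\mu$ is non-negative along every area-preserving variation.

We consider three conditions on $R$:
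$$x\cdot D(|x|^2R)\le o(|x|^{-2}), \tag{R1}$$
$$R(x)-R(-x)=o(|x|^{-4}), \tag{R2}$$
$$x\cdot D(|x|^2R)\le 0\quad\text{outside a compact set.} \tag{R3}$$

**Theorem 1.** *There is a universal constant $e_0>0$ with the following property. Let $(M,g)$ be $C^4$-asymptotic to Schwarzschild with mass $m>0$.*

**(A)** *Assume (R1) and (R2). Then the complement of a compact set is smoothly foliated by on-center, stable, area-constrained Willmore spheres $\Sigma(\kappa)$ with parameter $\kappa\in(0,\kappa_0)$. Moreover, $\lambda(\Sigma(\kappa))/\rho(\Sigma(\kappa))\to1$ as $\kappa\to0$.*

**(B)** *Assume (R1) and (R2). For every $\delta>0$ there is $\lambda_0$ such that every area-constrained Willmore sphere with*
$$\lambda>\lambda_0,\qquad \delta\lambda<\rho<\lambda/\delta,\qquad \int|\mathring h|^2d\mu<e_0$$
*is a leaf of this foliation.*

**(C)** *Assume (R3). There are $\delta_0,\lambda_0>0$ such that every area-constrained Willmore sphere with $\lambda>\lambda_0$ and $\int|\mathring h|^2d\mu<e_0$ satisfies $\delta_0\rho<\lambda$.*

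If a sphere has non-negative Hawking mass, that is $\int H^2d\mu\le16\pi$, the integrated Gauss equation gives $\int|\mathring h|^2d\mu=O(\lambda^2\rho^{-3})$. The energy hypothesis therefore holds for all large such spheres with $\rho>\delta\lambda$.

### Previous work

Lamm, Metzger and Schulze [LMS] constructed the foliation for small perturbations of Schwarzschild with $|x|^5|R|$ small. They also proved local uniqueness, which Koerber [Ko] improved.

Parts (A), (B) and (C) are Theorems 5, 8 and 11 of Eichmair and Koerber [EK1], where (C) is proved under $C^5$ decay. In [EK2] they obtained existence and uniqueness without (R2), but not the foliation property. Spheres with $\log\lambda\ll\rho\ll\lambda$ are excluded in [EKMS], and [P] extends the construction to initial data that are not time-symmetric. These papers build on [EK1] or follow its method, and I know of no other proof of Theorem 1. We do not reprove these extensions or the counterexamples of [EK1].

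The proof in [EK1] computes the reduced energy of a Lyapunov–Schmidt reduction to second order. It uses:

- the Willmore operator of off-center spheres, expanded through the Legendre series of $|x|^{-1},|x|^{-3},|x|^{-5},|x|^{-7}$;
- the energy of these spheres, computed with the ambient Pohozaev identity;
- the explicit second variation formula;
- for (C), a second and finer expansion in which several terms involving $\sigma$ cancel.

### What is new

We keep the Lyapunov–Schmidt framework of [BrE, CE, EK1], but we never compute the reduced energy. An exact identity (Lemma 2) expresses the obstruction to solving (1) through $\kappa$, $R$ and the *squares* of $\nabla\log H$ and $\mathring h$. It therefore suffices to know these two tensors to first order, and they solve linear equations on the round sphere.

This replaces all four items above with a single expansion (Proposition 4), uniform in the position of the sphere. The perturbation $\sigma$ enters its main terms only through $R$. As a by-product, (C) needs only $C^4$ decay. We also prove compactness directly, without the curvature estimates of [Ko] or the gap theorem of [KS].

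Besides standard elliptic theory, we use three general results, each stated where it is needed: the Kazdan–Warner identity, the Michael–Simon inequality, and the De Lellis–Müller theorem.

## 2. The balancing identity

We recall the Gauss and Codazzi equations
$$2K=R-2\operatorname{Ric}(\nu,\nu)+\tfrac12H^2-|\mathring h|^2,\qquad \operatorname{div}\mathring h=\tfrac12dH+\operatorname{Ric}(\nu,\cdot). \tag{2}$$
We also recall the Bochner formula for a trace-free symmetric $2$-tensor $k$ on a closed surface:
$$\int\big(|\nabla k|^2+2K|k|^2\big)\,d\mu=2\int|\operatorname{div}k|^2\,d\mu. \tag{3}$$

The Kazdan–Warner identity [KW, BoE] states that $\int X(\hat K)\,d\hat\mu=0$ for every metric $\hat\gamma$ on the $2$-sphere and every conformal Killing field $X$ of $\hat\gamma$.

**Lemma 2.** *Let $\Sigma$ be a sphere with $H>0$ in a Riemannian $3$-manifold, and let $X$ be a conformal Killing field of $(\Sigma,\gamma)$. Put*
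$$q=|\nabla\log H|^2+\tfrac12|\mathring h|^2+\tfrac12R,\qquad \psi_X=\operatorname{div}X+2X(\log H).$$
*Then*
$$\int_\Sigma\psi_X\,\Big(q-\frac WH\Big)\,d\mu=0 .$$

*Proof.* By the Gauss equation,
$$q-W/H=K-\Delta\log H-\tfrac14H^2 .$$
For the metric $\hat\gamma=H^2\gamma$, this says that $(q-W/H)\,d\mu=(\hat K-\frac14)\,d\hat\mu$. Also $\psi_X=\operatorname{div}_{\hat\gamma}X$. Hence the integral equals $-\int X(\hat K)\,d\hat\mu=0$. ∎

The density $q$ is the one in Geroch's monotonicity formula [G]. The idea of dividing (1) by $H$ and integrating, without a weight, appears in [LMS].

## 3. A four-parameter family of spheres

By scaling we may assume $m=2$. Then $\operatorname{Ric}+2D^2|x|^{-1}$ and $R$ are $O(|x|^{-4})$, with the corresponding decay of two derivatives. Put $R_r(x)=r^4R(rx)$.

Let $S$ be the unit sphere, with points $y$, metric $\gamma_0$ and measure $dy$. Operators with a subscript $0$ refer to $\gamma_0$.

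Fix $\delta\in(0,\frac12)$. We perturb the coordinate sphere of large radius $r$ and center $r\xi$, where $\big||\xi|-1\big|>\delta$. Constants depend only on $g$ and $\delta$; in particular, they are uniform as $|\xi|\to\infty$. Set
$$t=|\xi|,\qquad T=\sqrt{1+t^2},\qquad \varepsilon=1/r,\qquad \eta=\varepsilon T^{-2},\qquad c=(1+\varepsilon/T)^4 .$$

We use coordinates $z$ defined by $x=r(\xi+z)$, and the rescaled metric $\tilde g=(cr^2)^{-1}g$. On the shell $\big||z|-1\big|\le\delta/2$, the harmonic function
$$f(z)=|\xi+z|^{-1}$$
is comparable to $1/T$, and $f-1/T=O(T^{-2})$. The decay assumptions therefore give
$$\begin{aligned}
\tilde g&=\bar g+O_4(\eta), &\qquad \widetilde{\operatorname{Ric}}&=-2\varepsilon D^2f+O_2(\eta^2),\\
\tilde R&=c\,\varepsilon^2R_r(\xi+z)=O_2(\eta^2), & D\tilde R&=O_1(\eta^2/T).
\end{aligned} \tag{4}$$
Here $O_n$ means that the bound persists under up to $n$ of the derivatives $\partial_z$, $\partial_\xi$, $r\partial_r$.

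For numbers, or tensors on $S$, that depend on $(\xi,r)$, we write $\mathcal O(E)$ if the quantity *and its first derivatives $\partial_\xi$, $r\partial_r$* have norm at most $CE$. The norm is $C^0$ unless another is named. By the product rule, such bounds can be multiplied.

Let
$$\mathcal X=\{u\in W^{4,4}(S):u\perp1,y^1,y^2,y^3\}\times\mathbb R\times\mathbb R^3 .$$
We identify the graph $\{z=(1+u(y))y\}$ with $S$, and compute its geometry in $\tilde g$.

**Lemma 3.** *There is $\beta>0$ such that, for all large $r$, the equation*
$$W/H+\tilde\kappa+b\cdot y=0 \tag{5}$$
*has exactly one solution $(u,\tilde\kappa,b)\in\mathcal X$ of norm at most $\beta$. This solution is smooth in $(y,\xi,r)$ and is $\mathcal O(\eta)$ in $\mathcal X$.*

*Proof.* Let $\mathcal F$ be the left side of (5), with values in $L^4(S)$. Let $\mathcal F_0$ be the same map for the Euclidean metric.

The expression $W/H$ is affine in the fourth derivatives of $u$. Its coefficients are smooth functions of $y$, of the $3$-jet of $u$, and of the $3$-jet of $\tilde g$ at $(1+u)y$. Since $W^{4,4}\subset C^3$, both maps are smooth on a fixed small ball in $\mathcal X$, on which $H>0$ and the graph stays in the shell. By (4), $\mathcal F-\mathcal F_0$ and its first derivatives in $\mathcal X$, $\xi$ and $\log r$ are bounded there by $C\eta$.

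We have $\mathcal F_0(0)=0$, and the linearization of $\mathcal F_0$ at $0$ is
$$L(u,\tilde\kappa,b)=-\tfrac12\Delta_0(\Delta_0+2)u+\tilde\kappa+b\cdot y .$$
This is an isomorphism $\mathcal X\to L^4(S)$. So $\mathrm{id}-L^{-1}\mathcal F$ is a $\frac12$-contraction of a fixed small ball, and its fixed point has norm at most $C\eta$. The implicit function theorem gives the bounds on the parameter derivatives, and elliptic regularity gives smoothness. ∎

We denote the resulting surface in $M$ by
$$\Sigma_{\xi,r}=\{r(\xi+(1+u(y))y):y\in S\}.$$
By uniqueness, it does not depend on $\delta$ once $r$ is large. **It is an area-constrained Willmore sphere if and only if $b=0$.** In that case $\kappa=\tilde\kappa/(cr^2)$.

By Lemma 3 and (4),
$$\gamma-\gamma_0,\ \ h-\gamma_0,\ \ \nu-y\ =\ \mathcal O(\eta)\quad\text{in }W^{2,4}\subset C^1. \tag{6}$$
The ambient curvature at the point $(1+u)y$ satisfies
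$$\widetilde{\operatorname{Ric}}=-2\varepsilon D^2f|_y+\mathcal O(\eta^2),\qquad \tilde R=c\,\varepsilon^2R_r(\xi+y)+\mathcal O(\eta^3/T). \tag{7}$$

## 4. The obstruction $b$

We first define $w$ and $k$, which will be the first-order parts of $\log H$ (up to a constant) and of $\mathring h$.

Let $\chi=1$ if $t<1$ and $\chi=0$ if $t>1$. Let $f_1$ and $f_2$ be the first and second radial derivatives of $f$ along $S$. The mean of $f_1$ is $-\chi$. Define $v$, of mean zero, and then $w$ and $k$, by
$$\Delta_0v=f_1+\chi,\qquad w=-2f-4v,\qquad k=-4\mathring\nabla_0^2v,$$
where $\mathring\nabla_0^2$ is the trace-free Hessian. These depend smoothly on $\xi$. On $S$ we have
$$f_2=-\Delta_0f-2f_1,\qquad D^2f(y,\cdot)=d(f_1-f),\qquad \operatorname{div}_0\mathring\nabla_0^2v=\tfrac12d(\Delta_0v+2v).$$
Therefore
$$\Delta_0w=2f_2-4\chi,\qquad \operatorname{div}_0k=dw-2D^2f(y,\cdot). \tag{8}$$

Put $s=-\xi\cdot y/t$. By the generating function of the Legendre polynomials $P_l$, the value of $f$ at $z=|z|y$ is $\sum t^l|z|^{-l-1}P_l(s)$ if $t<1$, and $\sum t^{-l-1}|z|^lP_l(s)$ if $t>1$. Hence
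$$\begin{aligned}
t<1:&\quad v=\sum_{l\ge1}\frac{t^l}{l}P_l(s), &\quad w&=-2-2\sum_{l\ge1}\frac{l+2}{l}\,t^lP_l(s),\\
t>1:&\quad v=-\sum_{l\ge1}\frac{t^{-l-1}}{l+1}P_l(s), & w&=-\frac2t-2\sum_{l\ge2}\frac{l-1}{l+1}\,t^{-l-1}P_l(s).
\end{aligned} \tag{9}$$
Since $\mathring\nabla_0^2$ annihilates the term $l=1$, we read off that
$$dw,\ k=\mathcal O(T^{-3}),\qquad \int_Sw\,y\,dy=8\pi\chi\,\xi. \tag{10}$$

Put $q_0=|dw|^2+\frac12|k|^2$, with norms taken in $\gamma_0$, and define
$$V(\xi)=128\pi\chi\,\xi-2\int_Sq_0\,y\,dy,\qquad U_r(\xi)=-\int_SR_r(\xi+y)\,y\,dy .$$

**Proposition 4.** *The vector field $F_r(\xi)=\frac{8\pi}3r^2\,b(\xi,r)$ satisfies*
$$F_r=V+c\,U_r+\mathcal O(r^{-1}T^{-7}).$$

*Proof.* **Step 1: conformal Killing fields.** Let $\mathcal D_\gamma X$ be the $\gamma_0$-trace-free part of $\mathcal L_X\gamma-(\operatorname{div}_\gamma X)\gamma$. The latter tensor is $\gamma$-trace-free, so it vanishes whenever $\mathcal D_\gamma X=0$.

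By (6), $\mathcal D_\gamma=\mathcal D_{\gamma_0}+\mathcal O(\eta)$ as operators $W^{2,4}\to W^{1,4}$. The operator $\mathcal D_{\gamma_0}$ is elliptic, and its adjoint $-2\operatorname{div}_0$ is injective on trace-free tensors by (3). So $\mathcal D_{\gamma_0}$ has a bounded right inverse $G$.

Let $a\in\mathbb R^3$ be a unit vector and $a^\top$ its tangential part along $S$. Since $\mathcal D_{\gamma_0}a^\top=0$, the field
$$X=a^\top-G(\mathcal D_\gamma G)^{-1}\mathcal D_\gamma a^\top$$
equals $a^\top+\mathcal O(\eta)$ in $C^1$. It is a conformal Killing field of $\gamma$, and in particular smooth. Thus
$$\psi_X\,d\mu=(-2\,a\cdot y+\mathcal O(\eta))\,dy .$$
Lemma 2 and (5) now give
$$\Big(\frac{8\pi}3a+\mathcal O(\eta)\Big)\cdot b=\int\psi_X\,(q+\tilde\kappa)\,d\mu. \tag{11}$$
Here $q=\mathcal O(\eta^2)$, while $b$, $\tilde\kappa$ and $\int\psi_X\,d\mu$ are $\mathcal O(\eta)$. Hence $b=\mathcal O(\eta^2)$.

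**Step 2: the geometry to first order.** Equation (5) reads
$$\Delta\log H=-\widetilde{\operatorname{Ric}}(\nu,\nu)-\tilde\kappa-b\cdot y-|\nabla\log H|^2-|\mathring h|^2 .$$
By (6)–(8) and Step 1, this implies
$$\Delta_0(\log H-\varepsilon w)=4\chi\varepsilon-\tilde\kappa+\mathcal O(\eta^2)\quad\text{in }L^2 .$$
Taking the mean, and then inverting $\Delta_0$, we obtain
$$\tilde\kappa=4\chi\varepsilon+\mathcal O(\eta^2),\qquad d\log H=\varepsilon\,dw+\mathcal O(\eta^2)\ \text{ in }L^2. \tag{12}$$

By (6), $\mathring h$ differs from its $\gamma_0$-trace-free part $k'$ by $\mathcal O(\eta^2)$ in $C^1$. The Codazzi equation, together with (6)–(8) and (12), gives
$$\operatorname{div}_0(k'-\varepsilon k)=\mathcal O(\eta^2)\quad\text{in }L^2.$$
By (3) on the round sphere, $\mathring h=\varepsilon k+\mathcal O(\eta^2)$ in $L^2$.

Now $\varepsilon\,dw$ and $\varepsilon k$ are $\mathcal O(\eta/T)$ by (10), and $\eta\le1/T$. Squaring and using (7), we find
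$$q=Q+\mathcal O(\eta^3/T)\ \text{ in }L^1,\qquad\text{where } Q=\varepsilon^2\Big(q_0+\frac c2R_r(\xi+y)\Big).$$

**Step 3: evaluation of (11).** Let $\bar Q$ be the mean of $Q$ over $S$. By (4) and (10), $\bar Q=\mathcal O(\eta^2)$ and $Q-\bar Q=\mathcal O(\eta^2/T)$. Hence
$$\int\psi_X\,(q-\bar Q)\,d\mu=-2\int_S(a\cdot y)\,Q\,dy+\mathcal O(\eta^3/T). \tag{13}$$
By (12), integration by parts and (10),
$$\int\psi_X\,d\mu=2\int X(\log H)\,d\mu=4\varepsilon\int_S(a\cdot y)\,w\,dy+\mathcal O(\eta^2)=32\pi\chi\varepsilon\,a\cdot\xi+\mathcal O(\eta^2).$$
We multiply this by $\bar Q+\tilde\kappa=4\chi\varepsilon+\mathcal O(\eta^2)$. Since $T\le\sqrt2$ when $\chi=1$, the result is
$$\int\psi_X\,(\bar Q+\tilde\kappa)\,d\mu=128\pi\chi\varepsilon^2\,a\cdot\xi+\mathcal O(\eta^3/T). \tag{14}$$

Both (13) and (14) are $\mathcal O(\eta^2/T)$. So (11) gives $b=\mathcal O(\eta^2/T)$, and the error on its left side is $\mathcal O(\eta^3/T)$. Adding (13) and (14), we conclude that
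$$\tfrac{8\pi}3\,b=\varepsilon^2(V+c\,U_r)+\mathcal O(\eta^3/T).$$
Finally, $\eta^3/T=\varepsilon^3T^{-7}$. ∎

## 5. The signs of the two terms

**Lemma 5.** *If $t<1$, then $a\cdot DV(\xi)a\ge128\pi|a|^2$ for all $a\in\mathbb R^3$. If $t>1$, then $\xi\cdot V(\xi)\ge A\,t^{-6}$ for a universal constant $A>0$.*

*Proof.* For functions of $s$ we have $|dw|^2=(1-s^2)w_s^2$ and $|\mathring\nabla_0^2v|^2=\frac12(1-s^2)^2v_{ss}^2$. By rotational symmetry, $V=\Theta(t)\,\xi/t$, where
$$\Theta(t)=128\pi\chi\,t+4\pi\int_{-1}^1s\,\big[(1-s^2)\,w_s^2+4(1-s^2)^2\,v_{ss}^2\big]\,ds .$$

The polynomials $P_l'$ ($l\ge1$) are orthogonal for the even weight $1-s^2$. The polynomials $P_l''$ ($l\ge2$) are orthogonal for the even weight $(1-s^2)^2$. All have positive leading coefficients. In such a family, the weighted integral of $s$ times the product of two members is positive if their degrees differ by one, and is zero otherwise.

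In each series in (9), all coefficients have the same sign. Consequently,
$$\Theta=128\pi t+\sum_{l\ge1}A_l\,t^{2l+1}\quad(t<1),\qquad \Theta=\sum_{l\ge2}A_l'\,t^{-2l-3}\quad(t>1),$$
with positive constants $A_l$ and $A_l'$. The eigenvalues of the symmetric matrix $DV$ are $\Theta'$ and $\Theta/t$, and $\xi\cdot V=t\Theta$. Both claims follow. ∎

The signs of the scalar curvature term were found in [EK2] for $t<1$ and in [CE, EK1] for $t>1$. We obtain each from one integration by parts. Put $N_r=x\cdot DR_r+2R_r$.

**Lemma 6.** *In integrals over $S$, evaluate $R_r$ and $N_r$ at $x=\xi+y$.*

*If $t<1$ and $a\in\mathbb R^3$, put $\theta=\dfrac{a\cdot y}{x\cdot y}$ and $Y=a-\theta x$. Then*
$$a\cdot DU_r(\xi)a=\int_S\big(|Y|^2R_r-(x\cdot y)\,\theta^2N_r\big)\,dy .$$

*If $t>1$, let $\xi^\perp$ be the part of $\xi$ orthogonal to $x$. Then*
$$\xi\cdot U_r(\xi)=\int_S|\xi^\perp|^2R_r\,dy-\int_{|x-\xi|<1}\frac{\xi\cdot x}{|x|^2}\,N_r\,dx .$$

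*Proof.* The field $Y$ is tangent to $S$, and $\nabla_0\theta=Y/(x\cdot y)$. Hence $\operatorname{div}_0Y=-x\cdot Y/(x\cdot y)-2\theta$, and
$$\operatorname{div}_0\big((a\cdot y)Y\big)=|Y|^2-2(x\cdot y)\theta^2 .$$
The first formula follows on integrating the tangential derivative by parts in
$$a\cdot DU_r\,a=-\int_S(a\cdot y)\,(Y+\theta x)\cdot DR_r\,dy .$$

For the second formula, apply the divergence theorem on the ball $|x-\xi|<1$ to the field $|x|^{-2}(\xi\cdot x)R_r\,x$. Its divergence is $|x|^{-2}(\xi\cdot x)N_r$. Its normal component on the boundary is $(\xi\cdot y+|\xi^\perp|^2)R_r$, because $y^\perp=-\xi^\perp$. ∎

**Corollary 7.** *The following hold for all large $r$.*

1. *Under (R1), $a\cdot DF_r(\xi)a\ge|a|^2$ for $t<1-\delta$. In particular, $F_r$ is injective on this ball.*
2. *Under (R1), $F_r$ has no zero with $1+\delta<t<1/\delta$.*
3. *Under (R3), $F_r$ has no zero with $t>1+\delta$.*

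*Proof.* Since $|x|^2R\to0$, integration along rays shows that (R1) implies $R\ge-o(|x|^{-4})$. Thus, under (R1), we have $R_r\ge-o(1)$ and $N_r\le o(1)$ on $|x|\ge\delta$ as $r\to\infty$. Likewise, under (R3), we have $R_r\ge0\ge N_r$ there for large $r$.

In Lemma 6, $x\cdot y>\delta$ if $t<1-\delta$, and $\xi\cdot x>0$ on the ball if $t>1$. In the three cases we therefore obtain, respectively,
$$a\cdot DU_r\,a\ge-o(1)|a|^2,\qquad \xi\cdot U_r\ge-o(1),\qquad \xi\cdot U_r\ge0 .$$
Now apply Proposition 4 and Lemma 5, noting that $c=1+\mathcal O(\varepsilon)$. In the third case they give $\xi\cdot F_r\ge(A-C/r)\,t^{-6}>0$. ∎

## 6. Proof of (A)

Take $\delta=\frac14$. In this section $o(1)$ refers to $r\to\infty$.

**Existence.** The functions $R_r$ are bounded in $C^2$ on $\frac14\le|x|\le2$. By (R2), their odd parts tend to zero uniformly, and hence in $C^1$ by interpolation. Also $r\partial_rR_r=4R_r+x\cdot DR_r$ and $V(0)=0$. Proposition 4 therefore gives, for $|\xi|\le\frac12$,
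$$F_r(0)=o(1),\qquad |r\partial_rF_r(\xi)|\le C|\xi|+o(1). \tag{15}$$

By Corollary 7, $\xi\cdot F_r(\xi)\ge|\xi|^2-|\xi|\,|F_r(0)|$. So $F_r$ points outward on $|\xi|=\frac12$, and by Brouwer's theorem it has a zero $\xi(r)$ inside. This zero is unique and non-degenerate, hence smooth in $r$. It satisfies $|\xi(r)|\le|F_r(0)|$. Differentiating $F_r(\xi(r))=0$ and using (15), we obtain
$$\xi(r)=o(1),\qquad r\,\xi'(r)=o(1). \tag{16}$$

The surfaces $\Sigma_r=\Sigma_{\xi(r),r}$ are area-constrained Willmore spheres, and $r^{-1}\Sigma_r\to S$ in $C^3$. Thus they are on-center and star-shaped about the origin, and $\lambda/\rho\to1$.

**Foliation.** By Lemma 3 and (16),
$$\frac d{dr}\Big[r\big(\xi(r)+(1+u)y\big)\Big]=y+o(1),$$
and the Euclidean normal of $\Sigma_r$ is also $y+o(1)$. So the radial function of $\Sigma_r$ about the origin has positive $r$-derivative, and it tends to infinity. Hence, for large $r_0$, the spheres $\Sigma_r$ with $r>r_0$ smoothly foliate the exterior of $\Sigma_{r_0}$.

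By (12), $\kappa=\tilde\kappa/(cr^2)=4r^{-3}+\mathcal O(r^{-4})$. With (16), this gives $d\kappa/dr=-12r^{-4}+O(r^{-5})<0$ along the family. So the leaves can be parametrized by $\kappa\in(0,\kappa_0)$.

**Stability.** Fix a leaf and work in its metric $\tilde g$. The leaf is a critical point of $\frac12\int H^2d\mu-\tilde\kappa|\Sigma|$. The Hessian of this functional is the symmetric form
$$B(\varphi,\zeta)=-\int H\zeta\,(W/H)'_\varphi\,d\mu,$$
where $(\cdot)'_\varphi$ denotes the variation with normal speed $\varphi$. We must show that $B(\varphi,\varphi)\ge0$ whenever $\int H\varphi\,d\mu=0$.

Let $Z$ be the space of functions $\zeta$ with $\int H\zeta\,d\mu=0$ and $\int H\zeta\,y\,d\mu=0$. On radial graphs, the integrand of the functional depends on the $2$-jet of $u$, the $1$-jet of $\tilde g$, and $\tilde\kappa$. So by (4) and Lemma 3, $B$ converges, in the norm of bilinear forms on $W^{2,2}(S)$, to the Euclidean form
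$$B_0(\zeta,\zeta)=\int_S\big((\Delta_0\zeta)^2-2|\nabla_0\zeta|^2\big)\,dy .$$
The form $B_0$ is coercive on the orthogonal complement of its kernel $\operatorname{span}\{1,y^1,y^2,y^3\}$. The projection of $\zeta\in Z$ to this kernel has norm $o(1)\|\zeta\|_{L^2}$. Hence $B\ge0$ on $Z$ for large $r$.

Next, move the parameters $(\xi,\log r)$ of $\Sigma_{\xi,r}$ with velocity $(a,\tau)$. By Lemma 3 and (16), the normal speed is
$$\varphi_{a,\tau}=\tau+a\cdot y+o(1)(|a|+|\tau|).$$
By (5), along this variation $-W/H$ equals $\tilde\kappa+b\cdot y$ times a scale factor, which is constant on each surface and initially $1$. Initially $b=0$ as well. Writing $\dot b$ for the derivative of $b$, we get
$$B(\varphi_{a,\tau},\zeta)=\dot b\cdot\int H\zeta\,y\,d\mu\qquad\text{whenever }\int H\zeta\,d\mu=0. \tag{17}$$

Every $\varphi$ can be written as $\varphi_{a,\tau}+\zeta$ with $\zeta\in Z$. If $\int H\varphi\,d\mu=0$, then $\int H\varphi_{a,\tau}\,d\mu=0$, so $\tau=o(1)|a|$. Consequently,
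$$\tfrac{8\pi}3r^2\,\dot b=DF_r\,a+o(1)|a|,\qquad \int H\varphi_{a,\tau}\,y\,d\mu=\tfrac{8\pi}3a+o(1)|a| .$$
By (17), the cross term $B(\varphi_{a,\tau},\zeta)$ vanishes. Since $DF_r$ is bounded, (17) and Corollary 7 give
$$B(\varphi,\varphi)=r^{-2}\big(a\cdot DF_r\,a+o(1)|a|^2\big)+B(\zeta,\zeta)\ge0 .$$
This proves (A). ∎

## 7. Proof of (B) and (C)

It remains to show that the spheres in question belong to the family of Section 3. The integral estimates below are in the spirit of [KS, LMS], and the scaling argument for $\kappa$ follows [LM]. We use two results on surfaces in $\mathbb R^3$.

- **Michael–Simon [MS].** On every closed surface, $\|\varphi\|_{L^2}\le C\int(|\nabla\varphi|+|H\varphi|)\,d\mu$, with a universal constant $C$.
- **De Lellis–Müller [DM1, DM2].** Let $\Sigma_j$ be embedded spheres with $|\Sigma_j|\to4\pi$ and $\int|\mathring h|^2d\mu\to0$. Then there are points $z_j$ and conformal parametrizations $\Psi_j:S\to\Sigma_j$ such that $\Psi_j-z_j\to\mathrm{id}$ in $W^{2,2}$ and the conformal factors tend to $1$ uniformly.

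**Proposition 8.** *There is a universal $e_0>0$ with the following property. Let $\delta\in(0,\frac12)$, and let $\Sigma_j$ be area-constrained Willmore spheres with*
$$\lambda_j\to\infty,\qquad \rho_j\ge2\delta\lambda_j,\qquad \int|\mathring h|^2d\mu<e_0 .$$
*Then, for large $j$, we have $\Sigma_j=\Sigma_{\xi_j,r_j}$ and $F_{r_j}(\xi_j)=0$, where $r_j/\lambda_j\to1$ and $\big||\xi_j|-1\big|=\rho_j/r_j+o(1)$.*

*Proof.* Rescale by $\lambda_j^{-1}$. The surfaces then have area $4\pi$ in the metrics with coefficients $g_j(x)=g(\lambda_jx)$, and they solve (1) with parameters $\kappa_j$. Uniformly on $|x|\ge\delta$, we have $g_j\to\bar g$ in $C^4$ and $x\cdot Dg_j\to0$ in $C^1$.

By (2) and Gauss–Bonnet, $\int|h|^2d\mu$ is bounded. The Euclidean second fundamental form differs from $h$ by $o(1)(1+|h|)$. So the Michael–Simon inequality also holds in $g_j$ for large $j$, with a universal constant: the additional term is at most $o(1)\|\varphi\|_{L^2}$ and can be absorbed.

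**Step 1: $\kappa_j\to0$.** Vary the surface by the dilations $x\mapsto e^\tau x$. By scale invariance, $\int H^2d\mu$ changes as if the surface were fixed and the metric had coefficients $g_j(e^\tau x)$. Its derivative at $\tau=0$ is therefore $o(1)\int(1+|h|^2)\,d\mu=o(1)$. The derivative of the area is $8\pi+o(1)$. By (1), the first of these derivatives is $2\kappa_j$ times the second, so $\kappa_j\to0$.

**Step 2: the surfaces become umbilic.** Put $I=\int|\nabla\mathring h|^2d\mu$ and $J=\int|\nabla H|^2d\mu$. In this step $C$ is universal. Multiplying (1) by $H$ and integrating gives the first relation below, and the Codazzi equation gives the second:
$$J=\int H^2|\mathring h|^2d\mu+o(1),\qquad J\le CI+o(1).$$
By (2) and (3), applied to $\mathring h$,
$$I+\frac12\int H^2|\mathring h|^2d\mu-\int|\mathring h|^4d\mu=\frac12J+o(1)(1+J).$$
Hence $I\le\int|\mathring h|^4d\mu+o(1)(1+I)$. On the other hand, Michael–Simon with $\varphi=|\mathring h|^2$, followed by Cauchy–Schwarz, gives
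$$\int|\mathring h|^4d\mu\le Ce_0\Big(I+\int H^2|\mathring h|^2d\mu\Big)\le Ce_0I+o(1).$$
Choose $e_0$ so that $Ce_0\le\frac12$. Then $I$, $J$ and $\int|\mathring h|^4d\mu$ tend to zero.

**Step 3: convergence in $C^1$.** By Step 2, the De Lellis–Müller theorem applies. The functions $|h|\circ\Psi_j$ are bounded in $W^{1,2}(S)$, hence in $L^p$ for every $p<\infty$. Now $\Delta_0\Psi_j$ is the Euclidean mean curvature vector times the conformal factor. So $\Psi_j-z_j$ is bounded in $W^{2,p}$, and it converges to the identity in $C^1$.

**Step 4: choice of center and radius.** For $|a|\le\frac12$ and large $j$, the surface is a radial graph about $z_j+a$. Its radial function $\varrho_j(a,y)$ converges in $C^1$ to
$$-a\cdot y+\sqrt{1-|a|^2+(a\cdot y)^2}.$$
Thus $\int_S\varrho_j(a,y)\,y\,dy\to-\frac{4\pi}3a$ uniformly in $a$. By Brouwer's theorem, this integral vanishes at points $a_j$, and $a_j\to0$. Define $r_j$, $u_j$ and $\xi_j$ by
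$$\lambda_j\varrho_j(a_j,\cdot)=r_j(1+u_j),\qquad \int_Su_j\,dy=0,\qquad r_j\xi_j=\lambda_j(z_j+a_j).$$
The original surface is then $\{r_j(\xi_j+(1+u_j)y)\}$, with $u_j\perp1,y^1,y^2,y^3$. Moreover $r_j/\lambda_j\to1$ and $u_j\to0$ in $C^1$. It follows that $\big||\xi_j|-1\big|=\rho_j/r_j+o(1)>\delta$.

**Step 5: regularity.** Since $h$ is bounded in every $L^p$, the functions $u_j$ are bounded in every $W^{2,p}$. By (1), $\Delta H$ is bounded in every $L^p$. The De Giorgi–Nash estimate therefore bounds $H$ in $C^{0,\alpha}$ for some $\alpha>0$.

Schauder estimates for the mean curvature equation and for (1) then bound, in turn, $u_j$ in $C^{2,\alpha}$, $H$ in $C^{2,\alpha}$, and $u_j$ in $C^{4,\alpha}$. Hence $u_j\to0$ in $C^4$.

In the metric $\tilde g$ belonging to $(\xi_j,r_j)$, the Lagrange parameter is $\tilde\kappa_j=(1+o(1))\kappa_j\to0$. So $(u_j,\tilde\kappa_j,0)$ solves (5) and tends to zero in $\mathcal X$. The uniqueness in Lemma 3 completes the proof. ∎

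*Proof of (B).* If (B) fails, there is a sequence of area-constrained Willmore spheres $\Sigma_j$ of energy less than $e_0$ that are not leaves, with $\lambda_j\to\infty$ and $\rho_j/\lambda_j$ bounded away from $0$ and $\infty$. Apply Proposition 8 with $\delta$ so small that also $|\xi_j|<1/\delta$ for large $j$. By Corollary 7(2), $|\xi_j|<1-\delta$. By Corollary 7(1), $\xi_j=\xi(r_j)$. So $\Sigma_j$ is a leaf for large $j$, a contradiction. ∎

*Proof of (C).* If (C) fails, there is a sequence as in Proposition 8 with $\rho_j/\lambda_j\to\infty$. Then $F_{r_j}(\xi_j)=0$ with $r_j\to\infty$ and $|\xi_j|\to\infty$. This contradicts Corollary 7(3). ∎
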